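\documentclass[notitlepage,11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\def\D{{\mathbb D}}
\def\E{{\mathbb E}}
\def\N{{\mathbb N}}
\def\P{{\mathbb P}}
\def\R{{\mathbb R}}
\def\cF{{\mathcal F}}
\def\cH{{\mathcal H}}
\def\one{{\mathbf 1}}

\title{Convergence of the height process of supercritical Galton--Watson forests by a change of measure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent We give a short proof of Donderwinkel's theorem that the \L ukasiewicz path and the height process of a slightly supercritical Galton--Watson forest have a joint scaling limit. Up to any fixed time in the depth-first exploration, the law of the forest is equivalent to that of a subcritical forest, with a density that depends only on the endpoint of the path. Fatou's lemma then reduces the theorem to the subcritical result of Duquesne and Le Gall, and no decomposition along an infinite line of descent is needed. The argument does not depend on the sign of the drift, so the two supercriticality hypotheses of the theorem can be dropped.
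\end{abstract}

\section{Introduction}
In this note, we revisit the main theorem of Donderwinkel \cite{Don}, which extends the invariance principle of Duquesne and Le Gall \cite{DLG} for height processes to slightly supercritical Galton--Watson forests. The obstacle in that setting is that the depth-first exploration eventually enters an infinite tree and stays there. In \cite{Don}, this is overcome by decomposing the infinite tree along a spine and taking the limit of every piece. We avoid the obstacle altogether. Skorokhod convergence only concerns bounded time intervals, and on such an interval the exploration of a supercritical forest is a reweighted exploration of a subcritical one.

We first recall how forests are encoded. We then state the theorem, outline the proof and compare it with earlier work.

\subsection{Encoding forests by processes}
Consider a sequence of independent ordered Galton--Watson trees with offspring law $\pi$ on $\N=\{0,1,\dots\}$. Let $v_0,v_1,\dots$ be the vertices met by a depth-first search, and let $D_i$ be the number of children of $v_{i-1}$. Whether or not all trees are finite, the $D_i$ are i.i.d.\ with law $\pi$. The \emph{\L ukasiewicz path} is the random walk $S(k)=\sum_{i=1}^k(D_i-1)$. The \emph{height process} records the distance $H(k)$ from $v_k$ to the root of its tree, and is given by
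\begin{equation}\label{eq.discreteheight}
H(k)=\#\Big\{0\le j<k: S(j)=\min_{j\le i\le k}S(i)\Big\};
\end{equation}
see \cite{LGLJ,DLG}. All that we need from this formula is that $H(k)$ is a function of $D_1,\dots,D_k$, and that this function does not involve $\pi$.

In the continuum, $S$ is replaced by a L\'evy process $X$ of infinite variation that is \emph{spectrally positive}, meaning that it has no negative jumps. Its Laplace exponent $\phi$ is defined by $\E[e^{-uX_t}]=e^{t\phi(u)}$ for $u\ge0$. The function $\phi$ is convex, vanishes at $0$ and tends to $\infty$, so it has a largest zero $\xi\ge 0$. We have $\xi>0$ exactly when $X$ drifts to $+\infty$. As in \cite{LGLJ,DLG,Don}, a \emph{height process} of $X$ is a process $(H_t,t\ge0)$ such that, for each $t\geq 0$,
\begin{equation}\label{eq.contheight}
H_t=\lim_{\epsilon\downarrow0}\frac1\epsilon\int_0^t\one_{\{X_s-\inf_{s\le r\le t}X_r\le\epsilon\}}\,ds\qquad\text{in probability.}
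\end{equation}
Any two continuous height processes of $X$ are indistinguishable.

\subsection{Results and methods}
For $n\ge1$, let $\pi_n$ be a law on $\N$ with generating function $g_n$. Let $D^n_1,D^n_2,\dots$ be i.i.d.\ with law $\pi_n$, and let $S^n$ and $H^n$ be the associated \L ukasiewicz path and height process. Given a nondecreasing sequence of positive integers $\gamma_n\to\infty$, put
$$X^n_t=n^{-1}S^n(\lfloor n\gamma_nt\rfloor),\qquad \cH^n_t=\gamma_n^{-1}H^n(\lfloor n\gamma_nt\rfloor),\qquad t\ge0.$$
The hypotheses are the following.
\begin{description}
\item[(C1)] $X^n\overset{d}{\to}X$ in the Skorokhod space $\D(\R_+,\R)$, where $X$ is a spectrally positive L\'evy process of infinite variation.
\item[(C2)] For each $\delta>0$, we have $\liminf_{n\to\infty}g_n^{\circ\lfloor\delta\gamma_n\rfloor}(0)^n>0$.
\item[(C3)] The Laplace exponent of $X$ satisfies $\int_1^\infty du/\phi(u+\xi)<\infty$.
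\end{description}
Here $g_n^{\circ m}$ is the $m$th iterate of $g_n$, so $g_n^{\circ m}(0)^n$ is the probability that the first $n$ trees have no vertex at height $m$.

We use one result on height processes, which is also the starting point of \cite{Don}. It only concerns forests of finite trees. (It holds for critical offspring laws too, but we will not need that case.)

\begin{theorem}[{\cite[Theorems 1.4.3 and 2.3.1, Corollary 2.5.1]{DLG}}]\label{thm.DLG}
Let $X$ be a spectrally positive L\'evy process of infinite variation that satisfies {\bf(C3)} with $\xi=0$. Then $X$ has a continuous height process $H$. If, moreover, {\bf(C1)} and {\bf(C2)} hold and $\E[D^n_1]<1$ for all $n$, then $(X^n,\cH^n)\overset{d}{\to}(X,H)$ in $\D(\R_+,\R^2)$.
\end{theorem}

Our aim is to prove the following.

\begin{theorem}\label{thm.main}
Assume {\bf(C1)}, {\bf(C2)} and {\bf(C3)}. Then $X$ has a continuous height process $H$, and
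$$(X^n,\cH^n)\overset{d}{\to}(X,H)\qquad\text{in }\D(\R_+,\R^2)\text{ as }n\to\infty.$$
\end{theorem}

The main theorem of \cite{Don} (Theorem 1.2 there) is this statement under two further hypotheses: that $X$ drifts to $+\infty$, and that $\E[D^n_1]>1$ for all $n$. Without them, the statement also covers, for instance, supercritical forests whose limit is critical.

The proof has two steps.
\begin{enumerate}
\item We fix $\theta>\xi$ and reweight the probability of having $j$ children by $e^{-\theta j/n}$. For large $n$ the new forest is subcritical, and it inherits (C2) by monotonicity. The corresponding tilt of $X$ inherits (C3) by convexity. This is Section~\ref{sec.construction}.
\item Up to time $T$, the density between the two laws is $e^{-\theta X^n_T}$, divided by a convergent constant. It follows that convergence in distribution under one law is equivalent to convergence under the other. We use this equivalence once to verify (C1) for the tilted forest, and once to bring back the conclusion of Theorem~\ref{thm.DLG}. This is Section~\ref{sec.convergence}.
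\end{enumerate}

\subsection{Related work}
The proof in \cite{Don} also applies Theorem~\ref{thm.DLG} to a tilted forest, namely the forest conditioned on extinction. There, the tilted forest supplies the finite trees in a pathwise construction, in the manner of Duquesne \cite{Duq}. One must then find the joint law of the numbers of older and younger siblings along the spine, prove that their partial sums converge to a bivariate subordinator, and pass to the limit in a random time change. The limit is identified through results of Bertoin and Millar on splitting a L\'evy process at its infimum, and the description of the post-infimum height process by Lambert \cite{Lam}. None of these steps is needed here, nor is the convergence of the extinction probabilities. The longer route does yield a spinal description of the limit, which is not part of Theorem~\ref{thm.main} and which we do not recover.

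Broutin, Duquesne and Wang \cite{BDW} also work with \eqref{eq.contheight} for processes that drift to $+\infty$, and we claim no novelty for the existence of $H$. Their Theorem B.12 (in the numbering of the arXiv version) is a limit theorem for height processes that allows supercritical offspring laws with finite mean and an integrable limit; see \cite[Section 1.3]{Don} for a discussion of its scope. They treat the supercritical case by indicating that the proofs in \cite{DLG} carry over. Our argument uses only the statement of Theorem~\ref{thm.DLG}.

The work closest to ours in method is that of He and Luan \cite{HL}. They cut a supercritical forest at a fixed \emph{height} and write its law as a change of measure of a subcritical forest, with a density that depends on the size of the last generation. In this way they prove convergence of the truncated contour function to the process of Abraham and Delmas \cite{AD}. We cut at a fixed \emph{exploration time} instead. This leaves the height process intact, and the density becomes a function of the \L ukasiewicz path.

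Transporting a limit theorem through a convergent density is a classical idea: the proof of Proposition~\ref{prop.transfer} is that of Le Cam's third lemma \cite[Chapter 6]{vdV}. It has been applied to height processes of conditioned trees by Kortchemski \cite{Kor}, and to the configuration model by Conchon-Kerjan and Goldschmidt \cite{CKG} and in \cite[Section 4]{Don}. Our contribution is the observation that, applied to the exponential tilt, it proves the whole of Theorem~\ref{thm.main}.

\section{The change of measure and the height process}\label{sec.construction}
From now on we assume (C1)--(C3), and $T$ denotes a positive integer. We fix $\theta>\xi$, so that
$$c:=\E[e^{-\theta X_1}]=e^{\phi(\theta)}>1.$$

\subsection{The change of measure in the discrete case}
Set $m_n=\E[e^{-\theta(D^n_1-1)/n}]$, which is finite because $D^n_1\ge0$, and define
$$c_n=m_n^{n\gamma_n}=\E[e^{-\theta X^n_1}],\qquad \hat\pi_n(j)=m_n^{-1}e^{-\theta(j-1)/n}\pi_n(j),\quad j\in\N.$$
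Write $\P_n$ and $\hat\P_n$ for the laws under which $D^n_1,D^n_2,\dots$ are i.i.d.\ with distribution $\pi_n$ and $\hat\pi_n$ respectively. Let $\cF^n_T=\sigma(D^n_i,\ i\le n\gamma_nT)$. Multiplying the weights of the first $n\gamma_nT$ steps gives
\begin{equation}\label{eq.discretedensity}
d\hat\P_n=W_n\,d\P_n\ \text{ on }\cF^n_T,\qquad\text{where } W_n=c_n^{-T}e^{-\theta X^n_T}>0.
\end{equation}
By \eqref{eq.discreteheight}, the restriction of $(X^n,\cH^n)$ to $[0,T]$ is $\cF^n_T$-measurable.

\begin{lemma}\label{lemma.discrete}
The laws $\hat\pi_n$ satisfy {\bf(C2)}. If $c_n>1$, then $\hat\pi_n$ has mean less than $1$.
\end{lemma}
\begin{proof}
With $a=e^{-\theta/n}$, the generating function of $\hat\pi_n$ is $\hat g_n(s)=g_n(as)/g_n(a)$. Let $D$ and $D'$ be independent with law $\pi_n$, and let $s\in[0,1]$. Then $(a^D-a^{D'})(s^D-s^{D'})\ge0$, and taking expectations gives $g_n(as)\ge g_n(a)g_n(s)$. Thus $\hat g_n\ge g_n$. Both functions are nondecreasing, so $\hat g_n^{\circ m}(0)\ge g_n^{\circ m}(0)$ for all $m$, and (C2) is inherited.

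If $c_n>1$, then $m_n>1$, and the inequality $1+x\le e^x$ yields
\[1+\tfrac{\theta}{n}\,\hat\E_n[D^n_1-1]\le\hat\E_n\big[e^{\theta(D^n_1-1)/n}\big]=m_n^{-1}<1.\qedhere\]
\end{proof}

\subsection{The height process of the L\'evy process}
We take $X$ to be the coordinate process on $\D(\R_+,\R)$, with law $\P$, and set $\cF_T=\sigma(X_t,\ t\le T)$, without completion. The Esscher transform (see \cite[Theorem 3.9]{Kyp}) provides a law $\hat\P$ under which $X$ is a spectrally positive L\'evy process with Laplace exponent $\hat\phi(u)=\phi(u+\theta)-\phi(\theta)$, and such that
\begin{equation}\label{eq.contdensity}
d\hat\P=W\,d\P\ \text{ on }\cF_T,\qquad\text{where } W=c^{-T}e^{-\theta X_T}>0.
\end{equation}
In particular, $\P$ and $\hat\P$ are equivalent on each $\cF_T$, so $X$ has infinite variation under $\hat\P$ too. Since $\phi$ is convex and $\theta>\xi$,
\begin{equation}\label{eq.grey}
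\hat\phi(u)\ge\phi(u+\xi)-\phi(\xi)=\phi(u+\xi)>0\qquad\text{for }u>0.
\end{equation}
Hence the largest zero of $\hat\phi$ is $0$, and $\hat\phi$ satisfies (C3). So the first part of Theorem~\ref{thm.DLG} applies under $\hat\P$. The laws $\P$ and $\hat\P$ are singular on the infinite time horizon, so we transfer the height process one bounded interval at a time.

\begin{proposition}\label{prop.height}
There is a continuous process $H$ that is a height process of $X$ under both $\P$ and $\hat\P$. For each $T$, its restriction to $[0,T]$ agrees with an $\cF_T$-measurable random function, almost surely under both laws.
\end{proposition}
\begin{proof}
Let $\hat H$ be a continuous height process under $\hat\P$. By \eqref{eq.contheight}, for $t\le T$ the variable $\hat H_t$ is $\hat\P$-a.s.\ equal to an $\cF_T$-measurable one. Choose such versions for all rational $t\le T$. Let $K^T$ be their continuous extension to $[0,T]$ on the event that they are uniformly continuous in $t$, and let $K^T=0$ otherwise. Then $K^T$ is $\cF_T$-measurable and continuous, and $K^T=\hat H$ on $[0,T]$, $\hat\P$-a.s.

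The event that $K^{T+1}$ extends $K^T$ belongs to $\cF_{T+1}$ and is $\hat\P$-almost sure, so it is also $\P$-almost sure. Let $H$ be the common extension of the $K^T$ when it exists, and let $H=0$ otherwise. For $t\le T$, the $\cF_T$-measurable approximations in \eqref{eq.contheight} converge to $K^T_t$ in $\hat\P$-probability. By equivalence on $\cF_T$, they do so in $\P$-probability as well.
\end{proof}

\section{Joint convergence of the height process and \L ukasiewicz path}\label{sec.convergence}
We first need the convergence of the normalising constants. This is a case of a theorem of Grimvall \cite[Theorem 2.1]{Gri}; a short direct proof is given in the appendix.

\begin{lemma}\label{lemma.constants}
We have $c_n\to c$ as $n\to\infty$.
\end{lemma}

The next proposition lets us move between the two families of laws.

\begin{proposition}\label{prop.transfer}
Take either $Z^n=X^n$ and $Z=X$, or $Z^n=(X^n,\cH^n)$ and $Z=(X,H)$. The following are equivalent in the Skorokhod topology:
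\begin{enumerate}
\item[(i)] $Z^n$ under $\P_n$ converges in distribution to $Z$ under $\P$;
\item[(ii)] $Z^n$ under $\hat\P_n$ converges in distribution to $Z$ under $\hat\P$.
\end{enumerate}
\end{proposition}
\begin{proof}
Under either law, $Z$ has no fixed discontinuities. So each statement is equivalent to convergence of the restrictions $Z^n|_T$ to $Z|_T$ in the Skorokhod space on $[0,T]$, for all $T$; see \cite[Section 16]{Bil}.

Assume (i). Fix $T$ and a continuous function $F$ from that space to $[0,1]$. Evaluation at $T$ is continuous on that space, and $c_n\to c$, so $W_nF(Z^n|_T)\overset{d}{\to}WF(Z|_T)$. By \eqref{eq.discretedensity}, \eqref{eq.contdensity} and Fatou's lemma for convergence in distribution,
$$\liminf_{n\to\infty}\hat\E_n[F(Z^n|_T)]=\liminf_{n\to\infty}\E_n[W_nF(Z^n|_T)]\ge\E[WF(Z|_T)]=\hat\E[F(Z|_T)].$$
(When $Z=(X,H)$, the last equality uses Proposition~\ref{prop.height}.) The same inequality for $1-F$ bounds the limit superior, which proves (ii). For the converse, exchange the two families of laws and use the densities $1/W_n$ and $1/W$.
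\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.main}]
The process $H$ exists by Proposition~\ref{prop.height}. We check the hypotheses of Theorem~\ref{thm.DLG} for $\hat\pi_n$ and $\hat\P$. Condition (C1) follows from Proposition~\ref{prop.transfer} with $Z^n=X^n$. Condition (C2) follows from Lemma~\ref{lemma.discrete}. Condition (C3), with largest zero equal to $0$, follows from \eqref{eq.grey}. Finally, $c_n\to c>1$, so by Lemma~\ref{lemma.discrete} the law $\hat\pi_n$ is subcritical for all but finitely many $n$, which we may discard.

Therefore $(X^n,\cH^n)$ under $\hat\P_n$ converges in distribution to $(X,H)$ under $\hat\P$. By Proposition~\ref{prop.transfer}, the same holds under $\P_n$ and $\P$.
\end{proof}

\appendix
\section{Proof of a technical result}
\begin{proof}[Proof of Lemma \ref{lemma.constants}]
By (C1), $X^n_1\overset{d}{\to}X_1$. It therefore suffices to show that the second moments $b_n=\E_n[e^{-2\theta X^n_1}]$ are bounded, since this makes $e^{-\theta X^n_1}$ uniformly integrable. Each $b_n$ is finite, and we need only consider those $n$ with $b_n\ge1$.

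By right-continuity of $X$, there is a $\delta>0$ with $\P(\inf_{t\le2\delta}X_t\le-1)<e^{-2\theta}/2$. Let $k_n=\lceil\delta n\gamma_n\rceil$, and let $\tau_n$ be the first time that $S^n$ hits $-n$. By (C1) and the portmanteau theorem, $\P_n(\tau_n\le k_n)\le e^{-2\theta}/2$ for large $n$. Under $\P_n$, the process
$$M_k=b_n^{-k/(n\gamma_n)}\,e^{-2\theta S^n(k)/n},\qquad k\ge0,$$
is a martingale with mean $1$. The steps of $S^n$ are integers no smaller than $-1$, so $S^n(k)\ge-n$ for $k\le\tau_n$. Optional stopping now gives, for large $n$,
$$1=\E_n[M_{\tau_n\wedge k_n}]\le e^{2\theta}\,\P_n(\tau_n\le k_n)+e^{2\theta}b_n^{-\delta}\le\tfrac12+e^{2\theta}b_n^{-\delta}.$$
Hence $b_n\le(2e^{2\theta})^{1/\delta}$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AD} R.~Abraham and J.-F.~Delmas. A continuum-tree-valued Markov process. \emph{Ann. Probab.} 40 (2012), 1167--1211.

\bibitem{Bil} P.~Billingsley. \emph{Convergence of Probability Measures}, 2nd ed. Wiley, 1999.

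\bibitem{BDW} N.~Broutin, T.~Duquesne and M.~Wang. Limits of multiplicative inhomogeneous random graphs and L\'evy trees: limit theorems. \emph{Probab. Theory Related Fields} 181 (2021), 865--973. arXiv:2002.02769.

\bibitem{CKG} G.~Conchon-Kerjan and C.~Goldschmidt. The stable graph: the metric space scaling limit of a critical random graph with i.i.d.\ power-law degrees. \emph{Ann. Probab.} 51 (2023), 1--69.

\bibitem{Don} S.~Donderwinkel. Convergence of the height process of supercritical Galton--Watson forests with an application to the configuration model in the critical window. \emph{Adv. in Appl. Probab.} 56 (2024). Numbering refers to arXiv:2105.12109.

\bibitem{Duq} T.~Duquesne. Continuum random trees and branching processes with immigration. \emph{Stochastic Process. Appl.} 119 (2009), 99--129.

\bibitem{DLG} T.~Duquesne and J.-F.~Le Gall. \emph{Random Trees, L\'evy Processes and Spatial Branching Processes}. Ast\'erisque 281, 2002. arXiv:math/0509558.

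\bibitem{Gri} A.~Grimvall. On the convergence of sequences of branching processes. \emph{Ann. Probab.} 2 (1974), 1027--1045.

\bibitem{HL} H.~He and N.~Luan. A note on the scaling limits of contour functions of Galton--Watson trees. \emph{Electron. Commun. Probab.} 18 (2013), no.~79, 1--13.

\bibitem{Kor} I.~Kortchemski. A simple proof of Duquesne's theorem on contour processes of conditioned Galton--Watson trees. In \emph{S\'eminaire de Probabilit\'es XLV}, Springer, 2013. arXiv:1109.4138.

\bibitem{Kyp} A.~E.~Kyprianou. \emph{Fluctuations of L\'evy Processes with Applications}, 2nd ed. Springer, 2014.

\bibitem{Lam} A.~Lambert. The genealogy of continuous-state branching processes with immigration. \emph{Probab. Theory Related Fields} 122 (2002), 42--70.

\bibitem{LGLJ} J.-F.~Le Gall and Y.~Le Jan. Branching processes in L\'evy processes: the exploration process. \emph{Ann. Probab.} 26 (1998), 213--252.

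\bibitem{vdV} A.~W.~van der Vaart. \emph{Asymptotic Statistics}. Cambridge University Press, 1998.

\end{thebibliography}

\end{document}
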